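\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\iso}{\cong}
\newcommand{\arr}{\rightarrow}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfi}{\mathfrak{i}}
\newcommand{\mfk}{\mathfrak{k}}
\newcommand{\mfl}{\mathfrak{l}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\mfr}{\mathfrak{r}}
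\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\mfu}{\mathfrak{u}}
\newcommand{\mfsl}{\mathfrak{sl}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coinv}{\overline{R}}

\begin{document}

\title{Twisted strong Macdonald theorems and local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Slofstra extended the strong Macdonald theorems of Fishel, Grojnowski, and
    Teleman to a standard parahoric $\mfp$ in a twisted loop algebra:
    $H^*(\mfp[s])$ is free on explicit cocycles, and $H^*(\mfp/z^N\mfp)$ is the
    tensor product of a coinvariant algebra with an exterior algebra. We give a
    short proof of these theorems, and of their analogues for $H^*(\mfb;
    S^*\mfn^*)$ and $H^*(\mfb/z^N\mfn)$. It uses no Laplacian and no adjoint
    orbits of arc groups, and it reproves the untwisted case along the way. The
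    chains of symmetric degree $p$ form a complex of modules over the symmetric
    polynomials in $p$ variables. A K\"unneth formula confines a minimal
    counterexample to a line, and the Garland--Lepowsky theorem bounds the
    degrees of its local cohomology. What remains is a check in $z$-degrees
    zero and one.
\end{abstract}
\maketitle

\section{Introduction}

Let $L$ be a complex semisimple Lie algebra with positive roots $\Delta^+$ and
exponents $m_1,\ldots,m_l$. The constant term identity
\begin{equation}\label{E:ct}
    [e^0] \prod_{\alpha \in \Delta^+} \prod_{j=1}^N (1-q^{j-1} e^{-\alpha})
        (1-q^j e^{\alpha}) = \prod_{i=1}^l \binom{N(m_i+1)}{N}_q
\end{equation}
was conjectured by Macdonald \cite{Ma82}, together with a version for every
affine root system, and was proved uniformly by Cherednik \cite{Ch95}. Up to an
elementary factor, its left side is the weighted Euler characteristic of
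$H^*(L[z]/z^N,L)$. Hanlon conjectured that this cohomology is an exterior
algebra whose generators account for the right side \cite{Ha86}, and Feigin
reduced the conjecture to a description of $H^*(L[z,s])$, with $s$ odd, as a
free algebra \cite{Fe91}. Both statements were proved by Fishel, Grojnowski,
and Teleman \cite{FGT08}, and are now called the strong Macdonald theorems.
Frenkel and Teleman added a version for an Iwahori subalgebra $\mfb$ with
coefficients in the functions on its nilpotent subalgebra $\mfn$ \cite{FT06}.
Slofstra then treated all twisted loop algebras and all standard parahorics
$\mfp$ \cite{Sl11}. His main theorem gives free generators for $H^*(\mfp[s])$.

As far as we know, all earlier proofs for general $L$ have the same two steps.
First, a Laplacian for a specially chosen K\"ahler metric is computed, either
by hand or from Nakano's identity and a curvature calculation. This identifies
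the cohomology with a ring of basic invariant forms on an arc space. Second,
that ring is determined from the adjoint orbits of the arc group. In
\cite{Sl11} the second step requires twisted jet schemes and two slice
theorems.

Here we prove the theorems of \cite{Sl11} on cohomology without either step,
and without assuming the untwisted theorem or the identity \eqref{E:ct}. The
symmetric power $S^p(L[z])$ is a finite module over the symmetric polynomials
in $p$ variables. Hence the failure of the theorem in symmetric degree $p$ is
measured by graded coherent sheaves on the space of $p$ unordered points of the
line. We prove two facts about these sheaves.
\begin{enumerate}
    \item If the theorem holds below degree $p$, then they are supported where
        all $p$ points coincide. This comes from a K\"unneth formula, which
        reduces to $\mfsl_2$.
    \item Their local cohomology at the origin vanishes in positive
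        $z$-degree. Indeed, local cohomology turns $S^p(L[z])$ into
        $\Lambda^p(L[z^{\pm 1}]/L[z])$, and for this module the vanishing can
        be read from the weights in the Garland--Lepowsky theorem.
\end{enumerate}
These facts reduce the theorem for $L[z]$ to $z$-degrees $0$ and $1$, where it
is the invariant theory of Chevalley and Kostant. For a twisted Iwahori the
same argument leaves only $z$-degree $0$. The parabolic component is then
supplied by a classical fact about the nilpotent cone, and this last step also
covers non-standard parahorics.

The closest earlier argument is Khan's recent calculation of the cohomology of
$\mfsl_2[z,w]/(w^2)$ for an even variable $w$ \cite{Kh26}. The action of
symmetric polynomials, and the induction by factorization in (1), both appear
there. Khan takes factorization from work of Teleman \cite{Te95}, and finishes
with depth and deformation arguments for $\mfsl_2$. What we add is the bound
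(2), which holds in every type, and an elementary proof of factorization that
allows a twist. The latter is needed to avoid Laplacians, since \cite{Te95}
and its twisted analogue \cite{HK23} rest on Nakano's identity. It adapts
Demazure's proof of Bott's theorem \cite{De76}. The pairing of factorization
with a bound on weights is in the spirit of Okounkov's proof of Nekrasov's
formula \cite{Ok15}, and a link between the symmetric and exterior powers in
(2) is present in the Hodge theory of the loop Grassmannian in \cite{FGT08}.
The cocycles are those of \cite{FGT08}, and the passage to truncated algebras
is Feigin's, in the form used in \cite{FGT08} and \cite{Sl11}.

\subsection{Organization}
The theorems are stated in Section \ref{S:overview}, which also lists the
classical results that we quote. The degree bound and the K\"unneth formula
are proved in Section \ref{S:homology}, and are turned into facts (1) and (2)
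in Section \ref{S:modules}. The induction is carried out in Section
\ref{S:mainproof}, and truncations are treated in Section \ref{S:truncated}.

\tableofcontents

\section{The cohomology theorems}\label{S:overview}

\subsection{Notation and conventions}

Let $L = \overline{\mfn}_L \oplus \mfh \oplus \mfn_L$ be a complex reductive
Lie algebra of rank $l$. Let $\sigma$ be a diagram automorphism of finite
order $k$, so that $\sigma$ permutes a set of Chevalley generators. Fix a
primitive $k$th root of unity $\zeta$, write $L_a$ for the
$\zeta^a$-eigenspace of $\sigma$, and put $\mfh_0 = \mfh \cap L_0$. The twisted
loop algebra and its nilpotent and Iwahori subalgebras are
\begin{equation*}
    \mfg = \bigoplus_{n \in \Z} L_n z^n, \qquad
    \mfn = (\mfn_L \cap L_0) \oplus \bigoplus_{n>0} L_n z^n, \qquad
    \mfb = \mfh_0 \oplus \mfn.
\end{equation*}
A \emph{standard parahoric} is a subalgebra $\mfp = \mfp_0 \oplus
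\bigoplus_{n>0} L_n z^n$, where $\mfp_0$ is a parabolic of $L_0$ containing
$\mfb \cap L_0$. It splits as $\mfp = \mfg_0 \ltimes \mfu$, where $\mfg_0
\supset \mfh_0$ is the Levi factor of $\mfp_0$ and $\mfu \subset \mfn$. Both
$\mfp$ and $\mfn$ are Lie algebras over $A = \C[z^k]$, and are free of finite
rank as $A$-modules.

If $\mfl$ is a reductive subalgebra of a Lie algebra $\mfk$, a
\emph{$(\mfk,\mfl)$-module} is a $\mfk$-module $X$ which is a sum of
finite-dimensional simple $\mfl$-modules. The relative chain complex is the
space of coinvariants $C(\mfk,\mfl;X) = (\Lambda^*(\mfk/\mfl) \otimes
X)_{\mfl}$, and it is exact in $X$. We allow $X$ to be a chain complex in
non-negative degrees, and then take the total complex. All duals and cochains
are restricted: they are sums of the duals of the pieces of fixed $z$-degree
and symmetric degree. Thus $H^*$ is the continuous cohomology of the completed
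algebras used in \cite{Sl11}.

\subsection{Exponents and cocycles}\label{SS:cocycles}

Choose homogeneous free generators $I_1,\ldots,I_l$ of $(S^*L^*)^L$ with
\begin{equation*}
    \deg I_i = m_i+1, \qquad I_i(\sigma x) = \zeta^{a_i} I_i(x),
    \qquad a_i \in \Z/k.
\end{equation*}
The numbers $m_i$ with $a_i = a$ are called the exponents of $L_a$ in
\cite{Sl11}. Let
\begin{equation*}
    \mcI = \{(i,n) : 1 \leq i \leq l,\ n > 0,\ n \equiv a_i \bmod k\}.
\end{equation*}
Let $R_1,\ldots,R_{l_0}$ be homogeneous free generators of $B =
(S^*\mfg_0^*)^{\mfg_0}$, with $\deg R_j = r_j+1$. Through the projection $\mfp
\arr \mfg_0$ we view them as invariant functions on $\mfp$.

For $x,y \in \mfp$, define
\begin{equation*}
    f_{i,n}(x) = [z^n]\, I_i(x(z)), \qquad
    \omega_{i,n}(y)(x) = [z^n]\, (dI_i)_{x(z)}\big(z y'(z)\big).
\end{equation*}
Since $x(\zeta z) = \sigma x(z)$, both vanish unless $n \equiv a_i$. The
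function $f_{i,n}$ is $\mfp$-invariant. The cochain $\omega_{i,n}$ is the
composite of the derivation $y \mapsto zy'$, which is a $\mfp$-valued
$1$-cocycle vanishing on $\mfg_0$, with the equivariant map $v \mapsto
\partial_v f_{i,n}$. So $\omega_{i,n}$ is a relative $1$-cocycle with values in
$S^{m_i}\mfp^*$. We have $\omega_{i,0} = 0$ and $f_{i,0}|_{\mfn} = 0$. Also
$f_{i,0} = I_i|_{\mfg_0} \in B$, because some central element of $\mfg_0$ has
only positive eigenvalues on the nilpotent radical of $\mfp_0$.

\subsection{Superpolynomials in a parahoric}

The next three statements are Theorems 2.4, 2.5, and 2.6 of \cite{Sl11}.

\begin{thm}\label{T:absolute}
    For a standard parahoric $\mfp$ and an odd variable $s$, the
    super-commutative algebra $H^*(\mfp[s])$ has free generators in the
    following degrees.
    \begin{center}
    \begin{tabular}{c|c|c|c}
        \hline
        Cohomological degree & $s$-degree & $z$-degree & Index set \\
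        \hline
        $2r_j+1$ & $0$ & $0$ & $1 \leq j \leq l_0$ \\
        $r_j+1$ & $r_j+1$ & $0$ & $1 \leq j \leq l_0$ \\
        $m_i+1$ & $m_i+1$ & $n$ & $(i,n) \in \mcI$ \\
        $m_i+1$ & $m_i$ & $n$ & $(i,n) \in \mcI$ \\
        \hline
    \end{tabular}
    \end{center}
\end{thm}

\begin{thm}\label{T:relative}
    The super-commutative algebra $H^*(\mfp,\mfg_0;S^*\mfp^*)$ is freely
    generated by the classes of $R_1,\ldots,R_{l_0}$ and of $f_{i,n}$ and
    $\omega_{i,n}$ for $(i,n) \in \mcI$.
\end{thm}

\begin{thm}\label{T:nilpotent}
    The super-commutative algebra $H^*(\mfb,\mfh_0;S^*\mfn^*)$ is freely
    generated by the classes of $f_{i,n}$ and $\omega_{i,n}$ for $(i,n) \in
    \mcI$, where the argument $x$ is restricted to $\mfn$.
\end{thm}

We prove Theorem \ref{T:nilpotent} in Subsection \ref{SS:nilpotent}, and deduce
Theorem \ref{T:relative} in Subsection \ref{SS:relative}.

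\begin{proof}[Proof of Theorem \ref{T:absolute} from Theorem \ref{T:relative}]
    The cochains of $\mfp[s]$ with $s$-degree $p$ are the cochains of $\mfp$
    with values in $S^p\mfp^*$, shifted up in degree by $p$. Now apply (F1)
    below.
\end{proof}

The choice of the $I_i$ does not matter. By the chain rule, any two choices
generate the same subalgebra of cochains. They also give the same list of
degrees, so a dimension count transfers freeness from one to the other. In
particular we may take each $I_i$ to be a function either on the centre of $L$
or on one $\sigma$-orbit of simple factors.

The wording of Theorems \ref{T:relative} and \ref{T:nilpotent} in \cite{Sl11}
differs from ours in two ways, and follows from it. First, $y \mapsto zy'$ is
replaced there by a derivation $J$. On the summand of $\mfp$ coming from the
centre, $J$ is the identity. On the summand coming from an orbit of simple
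factors, it is a non-zero multiple of $z\,d/dz + \ad h$ with $h$ central in
$\mfg_0$. Since $\ad h$ is a relative coboundary, the resulting classes are
non-zero multiples of ours when the $I_i$ are chosen as above, and the chain
rule again handles other choices. Second, the subalgebra generated by the
cocycles is said to be the space of harmonic forms for some metric. This
subalgebra is a complement to the coboundaries in the cocycles, so any graded
metric making it orthogonal to the coboundaries will do. We make no claim
about the particular K\"ahler metric used in \cite{Sl11}.

\subsection{Truncated algebras}

Let $N$ be a positive multiple of $k$. Let $\Coinv(L_0,\mfg_0)$ be the quotient
of $B$ by the ideal generated by the restriction of $(S^{>0}L_0^*)^{L_0}$. Give
its elements of polynomial degree $d$ cohomological degree $2d$ and $z$-degree
$Nd$. The following combines Theorems 2.7 and 2.10 of \cite{Sl11}.

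\begin{thm}\label{T:truncated}
    Let $\xi_{i,n}$ have cohomological degree $2m_i+1$ and $z$-degree
    $Nm_i+n$. There are isomorphisms of bigraded algebras
    \begin{align*}
        H^*(\mfp/z^N\mfp) &\iso H^*(\mfg_0) \otimes \Coinv(L_0,\mfg_0) \otimes
            \Lambda\big(\xi_{i,n} : (i,n) \in \mcI,\ n < N\big), \\
        H^*(\mfb/z^N\mfn) &\iso H^*(\mfh_0) \otimes
            \Lambda\big(\xi_{i,n} : (i,n) \in \mcI,\ n \leq N\big).
    \end{align*}
\end{thm}

\subsection{Classical results used in the proof}\label{SS:classical}

Apart from standard Lie theory and commutative and homological algebra, we use
the following five facts.

\begin{enumerate}
    \item[(F1)] (Hochschild--Serre \cite{HS53}.) Let $\mfk = \mfl \ltimes \mfr$
        with $\mfl$ reductive, and let $\mfr$ and $X$ be
        $(\mfk,\mfl)$-modules. Then $H_*(\mfk;X) \iso H_*(\mfl) \otimes
        H_*(\mfk,\mfl;X)$, also when $X$ is a complex. In cohomology the
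        corresponding isomorphism is the cup product.

    \item[(F2)] (Bott, Kostant \cite{Ko61}.) Let $\mfs$ be semisimple, with
        Borel $\mfs'$ and Cartan $\mft \subset \mfs'$, and let $Y$ be a sum of
        finite-dimensional $\mfs$-modules. Then $H_*(\mfs',\mft;Y) = Y_{\mfs}$,
        in degree zero. Thus $H_*(\mfs';Y) = \Lambda^*\mft \otimes Y_{\mfs}$,
        while $H_*(\mfs;Y) = H_*(\mfs) \otimes Y_{\mfs}$. If $L$ is semisimple
        and $\mfi = \mfh \oplus \mfn_L \oplus tL[t]$, then taking $Y =
        H_*(tL[t];X)$ shows that
        \begin{equation}\label{E:iwahori}
            H_*(\mfi,\mfh;X) \arr H_*(L[t],L;X)
        \end{equation}
        is an isomorphism for every $(L[t],L)$-module $X$.

    \item[(F3)] (Garland--Lepowsky \cite{GL76}.) Let $L$ be semisimple. Then
        $\mfg$ has one summand for each $\sigma$-orbit of simple factors. Each
        summand is the derived algebra of an affine Kac--Moody algebra modulo
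        its centre, its positive part is its intersection with $\mfn$, and its
        null root $\delta$ has positive $z$-degree \cite[Chapters 7 and
        8]{Ka90}. For one summand, with affine Weyl group $W$ and Weyl vector
        $\rho$, the space $H_q(\mfn)$ has a basis of weight vectors of weights
        $\rho - w\rho$, one for each $w \in W$ of length $q$.

    \item[(F4)] (Kostant \cite{Ko63}.) For reductive $L$, the algebra $S^*L^*$
        is free over $(S^*L^*)^L$, and the invariants of positive degree
        generate the ideal of the nilpotent cone. The module $(S^*L^* \otimes
        L^*)^L$ is free over $(S^*L^*)^L$ with basis $dI_1,\ldots,dI_l$. If
        $\{e,h,f\}$ is a principal $\mfsl_2$-triple, then $(I_1,\ldots,I_l)$
        maps $e + L^f$ isomorphically onto $\C^l$.

    \item[(F5)] (Hesselink \cite{He76}.) Let $\mcN$ be the nilpotent cone of
        $\mfg_0$. The structure sheaf of the Springer resolution of $\mcN$ has
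        global sections $\C[\mcN]$ and no higher cohomology. Equivalently, if
        $\mfb' = \mfh_0 \oplus \mfn'$ is a Borel of $\mfg_0$ and $V$ is a
        finite-dimensional semisimple $\mfg_0$-module, then restriction
        \begin{equation*}
            (V \otimes \C[\mcN])^{\mfg_0} \arr
                C^*(\mfb',\mfh_0; V \otimes S^*(\mfn')^*)
        \end{equation*}
        is a quasi-isomorphism.
\end{enumerate}

\section{The degree bound and the K\"unneth formula}\label{S:homology}

In this section and the next, $L$ is semisimple. We prove two propositions.

\begin{prop}\label{P:weights}
    If $X$ is a graded quotient of the $\mfb$-module $\Lambda^p(\mfg/\mfn)$,
    then $H_*(\mfb,\mfh_0;X)$ vanishes in positive $z$-degree. In particular
    $H_*(\mfb,\mfh_0;\C) = \C$.
\end{prop}

\begin{prop}\label{P:kunneth}
    Let $\mfp$ be a standard parahoric and let $c \in \C \setminus \{0\}$. Let
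    $M$ be a finite-dimensional $L[z]$-module killed by $(z-c)^r L[z]$ for some
    $r$. Let $M'$ be a finite-dimensional $(\mfp,\mfg_0)$-module killed by
    $g\mfp$ for some $g \in A$ that does not vanish at $z=c$. Then the map
    \begin{equation*}
        \kappa : C(\mfp,\mfg_0;M' \otimes M) \arr
            C(\mfp,\mfg_0;M') \otimes C(L[z],L;M),
    \end{equation*}
    given by the coproduct of the exterior algebra and the inclusion $\mfp
    \subset L[z]$, is a quasi-isomorphism.
\end{prop}

\subsection{Proof of Proposition \ref{P:weights}}

The module $X$ has an exhaustive increasing filtration, by height of weights,
with $\mfn$ acting trivially on the quotients. So it is enough to show that the
$\mfh_0$-invariants of $H_*(\mfn) \otimes \Lambda^*(\mfg/\mfn)$ have $z$-degree
at most zero. For this we may assume that $\mfg$ has a single affine summand.

We argue as in \cite{Ko61}. Let $\Sigma$ be the set of weights of
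$\Lambda^*\mfn$ in the affine root lattice, so that the weights of
$\Lambda^*(\mfg/\mfn)$ form $-\Sigma$. A simple reflection $s_\alpha$ permutes
the positive roots other than $\alpha$ and preserves multiplicities. Hence
$\gamma \mapsto \alpha + s_\alpha\gamma$ preserves $\Sigma$, which means that
$\rho - \Sigma$ is $W$-stable. By (F3), an $\mfh_0$-invariant weight vector has
weight $\rho - w\rho - \gamma = n\delta$ for some $w \in W$, $\gamma \in
\Sigma$, and $n \in \Z$. Then $\rho + n\delta = w^{-1}(\rho-\gamma)$ lies in
$\rho - \Sigma$, so $n \leq 0$.

For the last claim, take $p=0$ and note that the part of $C(\mfb,\mfh_0;\C)$ in
$z$-degrees at most zero is $\C$. \qed

\subsection{Proof of Proposition \ref{P:kunneth}}

When there is a twist, $\mfp$ does not contain the copies of $\mfsl_2$ attached
to the point $c$. The following lemma lets us use them as quotients instead.

\begin{lemma}\label{L:quotient}
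    Let $\mfq \arr \mfs$ be a surjection of Lie algebras with $\mfs$
    semisimple, let $\mfq'$ be the preimage of a Borel $\mfs'$, and let $X$ be
    a complex of $\mfq$-modules. Suppose that every simple root vector of
    $\mfs$ has a lift to $\mfq$ which acts nilpotently on $\mfq$ and on each
    homology group of $X$.
    \begin{enumerate}
        \item[(a)] If $H_*(\mfq';X) = 0$, then $H_*(\mfq;X) = 0$.
        \item[(b)] If $\mfs = \mfsl_2$ with positive root $\alpha$, then
            $H_*(\mfq'; X \otimes \C_{-\alpha/2}) = 0$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Let $\mfr$ be the kernel and put $Y_n = H_n(\mfr;X)$. The lifts act
    nilpotently on each $\Lambda^i\mfr \otimes H_j(X)$, so the simple root
    vectors act nilpotently on the $\mfs$-module $Y_n$. The annihilator of
    $Y_n$ in $U(\mfs)$ is a two-sided ideal, and hence is stable under inner
    automorphisms. It therefore contains a power of every conjugate of a simple
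    root vector. These conjugates span $\mfs$, so by the
    Poincar\'e--Birkhoff--Witt theorem the annihilator has finite codimension.
    Thus $Y_n$ is a sum of finite-dimensional modules.

    (a) By (F2), the Hochschild--Serre spectral sequences for the ideal $\mfr$
    in $\mfq'$ and in $\mfq$ have $E^2$-terms $\Lambda^*\mft \otimes
    (Y_*)_{\mfs}$ and $H_*(\mfs) \otimes (Y_*)_{\mfs}$. The lowest non-zero
    $(Y_n)_{\mfs}$ would survive in the first. So all $(Y_n)_{\mfs}$ vanish,
    and the second spectral sequence is zero.

    (b) It is enough to show that $H_*(\mfs'; Y \otimes \C_{-\alpha/2}) = 0$
    when $Y$ is simple of dimension $d$. Write $\mfs' = \C\alpha^\vee \oplus \C
    e$. The coroot acts on $H_0(\C e; Y \otimes \C_{-\alpha/2})$ by $-d$ and on
    $H_1(\C e; Y \otimes \C_{-\alpha/2})$ by $d$. Both are non-zero, so the
    homology vanishes.
\end{proof}

We prove the proposition in four steps. Put $t = z-c$, so that $L[z] = L[t]$.
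Let $\mfi = \mfh \oplus \mfn_L \oplus tL[t]$ be the Iwahori at $c$, let
$\hat{\mfi}$ be its closure in $L((t))$, and put $\mfp' = \mfp \cap \mfi$. Let
$\Pi$ consist of the simple roots of $L$ and the negatives of the highest roots
of its simple factors. For $\alpha \in \Pi$, let $e_\alpha \in \mfi$ and
$\bar{e}_\alpha$ be the corresponding Chevalley generators of $L[t^{\pm 1}]$.
They are root vectors of $L$ of weights $\pm\alpha$, multiplied by $t^{\pm 1}$
if $\alpha$ is negative.

\smallskip
\emph{Step 1: approximation.} Let $\mfa = \mfp[(z^k-c^k)^{-1}] \subset L((t))$.
Since $\mfa/g\mfa = \mfp/g\mfp$, the action on $M'$ extends to $\mfa$. If $U
\subset L$ is a $\sigma$-stable subspace, then an $A$-basis of $\mfp \cap U[z]$
is a $\C[[t]]$-basis of $U[[t]]$. In $\C[[t]]$ the element $z^k-c^k$ is a
uniformizer and $g$ is a unit. It follows that $\mfa \cap L[[t]] = \mfp$, and
that $g\mfa \cap U((t))$ is dense in $U((t))$. In particular $\mfa$ is dense in
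$L((t))$.

Taking $U = \mfn_L$ or $\overline{\mfn}_L$, we can approximate each $e_\alpha$
to any order in $t$ by an element $\tilde{e}_\alpha \in \mfp'$ which kills $M'$
and is $\ad$-nilpotent on $L((t))$. These elements will be the lifts in Lemma
\ref{L:quotient}.

\smallskip
\emph{Step 2: strings.} Let $\lambda$ be an integral weight of $L$, and suppose
that $n = -\lambda(\alpha^\vee) \geq 1$ for some $\alpha \in \Pi$. The
\emph{string} $T = T_\alpha(\lambda)$ is the $\mfi$-module with a basis of
weights $\lambda, \lambda+\alpha, \ldots, \lambda+(n-1)\alpha$, on which $\mfi$
acts through its quotient $\mfh \oplus \C e_\alpha$, and on which $e_\alpha$
sends each basis vector to the next. We claim that
\begin{equation}\label{E:string}
    H_*(\mfp';M' \otimes T) = 0 \qquad\text{and}\qquad H_*(\mfi,\mfh;T) = 0.
\end{equation}

The subalgebra $\hat{\mfi} \oplus \C\bar{e}_\alpha$ of $L((t))$ maps onto its
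Levi factor $\mfh \oplus \C e_\alpha \oplus \C\bar{e}_\alpha$, and from there
onto $\mfsl_2$. The eigenvalues of $\alpha^\vee$ on $T$ are symmetric about
$-1$, so $T = V \otimes \C_{-\alpha/2}$ for a simple module $V$ of this Levi
factor. By Step 1, the algebra $\mfq = \mfa \cap (\hat{\mfi} \oplus
\C\bar{e}_\alpha)$ also maps onto $\mfsl_2$, and the preimage of the Borel is
$\mfp'$. Lemma \ref{L:quotient}(b) with $X = M' \otimes V$ gives the first
equation. In the special case $k=1$, $\mfp = L[z]$, $M'=\C$, this equation says
that $H_*(\mfi;T) = 0$. The second equation then follows from (F1).

\smallskip
\emph{Step 3: induction on weights.} Let $(\mfk,\mfl)$ be $(\mfi,\mfh)$ or
$(L[z],L)$, and let $P = U(\mfk) \otimes_{U(\mfl)} \Lambda^*(\mfk/\mfl)$ be the
standard resolution of $\C$. For a $(\mfk,\mfl)$-module $X$, the
$\mfk$-coinvariants of $P \otimes X$ are $C(\mfk,\mfl;X)$. Define a complex of
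$\mfk$-modules $X^\flat$ by the exact sequence
\begin{equation}\label{E:flat}
    0 \arr X^\flat \arr P \otimes X \arr C(\mfk,\mfl;X) \arr 0.
\end{equation}
The middle term resolves $X$, and $\mfk$ acts trivially on the last term. The
functor $X \mapsto X^\flat$ is exact. By \eqref{E:iwahori}, the two versions of
$M^\flat$ are quasi-isomorphic as complexes of $\mfi$-modules.

Call an $(\mfi,\mfh)$-module $X$ \emph{good} if $H_*(\mfp';M' \otimes X^\flat)
= 0$. If two terms of a short exact sequence are good, then so is the third.
Strings are good by \eqref{E:string}. The trivial module is good, because
$\C^\flat$ is acyclic by Proposition \ref{P:weights}.

We show by induction on the norm of $\lambda$ that $\C_\lambda$ is good for
every integral weight $\lambda$. If $\lambda \neq 0$, then $n =
-\lambda(\alpha^\vee) \geq 1$ for some $\alpha \in \Pi$. If $n=1$, then
$\C_\lambda$ is a string. If $n \geq 2$, put $\mu = \lambda + (n-1)\alpha$. The
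string $T_\alpha(\lambda)$ has a filtration with quotients
\begin{equation*}
    \C_\mu, \qquad T_\alpha(\lambda+\alpha), \qquad \C_\lambda,
\end{equation*}
where the middle one is omitted if $n=2$. Since $\mu(\alpha^\vee) = n-2$, the
weight $\mu$ is shorter than $\lambda$. So $\C_\mu$ is good, and hence so is
$\C_\lambda$. By Lie's theorem $M$ is an iterated extension of such modules,
so $M$ is good.

\smallskip
\emph{Step 4: from $\mfp'$ to $\mfp$.} Now form $P$ and $M^\flat$ for the pair
$(L[z],L)$. Evaluation at $c$ maps $\mfp$ onto $L$, and $\mfp'$ is the preimage
of the Borel. Each homology group of $M^\flat$ is an extension of a submodule
of $M$ by a trivial module, so Lemma \ref{L:quotient}(a) applies to $X = M'
\otimes M^\flat$. It gives $H_*(\mfp;M' \otimes M^\flat) = 0$, and by (F1) the
homology relative to $\mfg_0$ vanishes too. By \eqref{E:flat}, the map
\begin{equation}\label{E:second}
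    C(\mfp,\mfg_0;M' \otimes P \otimes M) \arr
        C(\mfp,\mfg_0;M') \otimes C(L[z],L;M)
\end{equation}
is a quasi-isomorphism.

Let $P'$ be the standard resolution for $(\mfp,\mfg_0)$. The coproduct $P' \arr
P' \otimes P$ induces a map from $C(\mfp,\mfg_0;M' \otimes M)$ to the source of
\eqref{E:second}. This map is a quasi-isomorphism, since it is a section of the
quasi-isomorphism induced by $P \arr \C$. Its composite with \eqref{E:second}
is $\kappa$. \qed

\section{Chains as modules over symmetric polynomials}\label{S:modules}

We study the complexes $C_p = C(\mfp,\mfg_0;S^p\mfm)$ in two cases at once:
\begin{enumerate}
    \item[(U)] $k=1$, $\mfp = \mfm = L[z]$, and $\mfg_0 = L$;
    \item[(I)] $k$ is arbitrary, $\mfp = \mfb$, $\mfm = \mfn$, and
        $\mfg_0 = \mfh_0$.
\end{enumerate}
A tilde marks the objects of case (U) for the same Lie algebra $L$.

\subsection{The comparison map}

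Let $A_p = \C[z_1^k,\ldots,z_p^k]^{S_p}$. The closed points of $\Spec A_p$ are
the effective divisors of degree $p$ on $\Spec A$, and we call $p[0]$ the
origin. The ring $A_p$ is generated by the power sums $\pi_g = \sum_j g(z_j)$
for $g \in A$.

A \emph{weighted module} is a finite sum $V = \bigoplus_{d \geq 1} V_d$ of free
$A$-modules of finite rank, graded by $z$-degree and by homological degree. We
call $d$ the weight of $V_d$. Let $S(V)$ be the super-symmetric algebra of $V$
over $\C$, with its usual coproduct, and let $S_p(V)$ be the part of total
weight $p$. This is the direct summand of
\begin{equation}\label{E:tensors}
    \bigoplus_{r} \bigoplus_{d_1+\cdots+d_r = p}
        V_{d_1} \otimes \cdots \otimes V_{d_r}
\end{equation}
obtained by symmetrizing. Let $A_p$ act on each tensor product through the
finite homomorphism $A_p \arr A^{\otimes r}$ dual to $(u_1,\ldots,u_r) \mapsto
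\sum d_j[u_j]$. Then $S_p(V)$ is a finitely generated $A_p$-module, and $\pi_g$
acts as the derivation of $S(V)$ which is multiplication by $d \cdot g$ on
$V_d$.

If we give $\mfm$ weight one, then $S_p(\mfm) = S^p\mfm$. It is a projective
$A_p$-module, and the action of $\mfp$ is $A_p$-linear. Hence $C_p$ is a
complex of projective $A_p$-modules.

The expected answer is described by the weighted module $E = \bigoplus_i (E_i^0
\oplus E_i^1)$. Here $E_i^0$ has homological degree $0$ and weight $m_i+1$,
while $E_i^1$ has homological degree $1$ and weight $m_i \geq 1$. In case (U)
we put $E_i^0 = \C[z]$ and $E_i^1 = z\C[z]$. In case (I) both are the span of
the $z^n$ with $(i,n) \in \mcI$. The dual of the coalgebra $S(E)$ is the free
super-commutative algebra on the functionals $[z^n]$ on the $E_i^0$ and
$E_i^1$. Send these functionals to $f_{i,n}$ and $\omega_{i,n}$ respectively,
and take the transpose. We obtain a map of coalgebras whose components are
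chain maps
\begin{equation*}
    \varphi_p : C_p \arr S_p(E),
\end{equation*}
where the target has zero differential. Let $K_p$ be the cone of $\varphi_p$.
Our goal is to show that $K_p$ is acyclic.

\begin{lemma}\label{L:linear}
    The map $\varphi_p$ is $A_p$-linear. Each homology group of $C_p$, and
    hence of $K_p$, is finitely generated over $A_p$.
\end{lemma}
\begin{proof}
    The transpose of $\pi_g$ is a derivation on both sides, so linearity can be
    checked on generators. On cochains this derivation is the vector field $x
    \mapsto gx$ on $\mfm$. By Euler's identity it multiplies $I_i(x(z))$ by
    $(m_i+1)g$ and $(dI_i)_{x(z)}(zy')$ by $m_i g$, as required.

    By (F3), the minimal free resolution of $\C$ over $U(\mfn)$ has finite rank
    in each degree. So each $H_q(\mfn;S^p\mfm)$ is finitely generated over
    $A_p$. Its $\mfh_0$-invariant part is $H_q(C_p)$, where in case (U) we use
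    \eqref{E:iwahori}.
\end{proof}

\subsection{The support of the cone}

\begin{prop}\label{P:support}
    Let $D = D' + j[c^k]$ be a divisor of degree $p$, where $c \neq 0$, $j \geq
    1$, and $c^k$ does not occur in $D'$. If $K_{p-j}$ and $\tilde{K}_j$ are
    acyclic, then $D$ is not in the support of $H_*(K_p)$.
\end{prop}
\begin{proof}
    Let $V \subset \tilde{V}$ be one of the inclusions $A \subset \C[z]$, $\mfm
    \subset L[z]$, or $E \subset \tilde{E}$. In each case the completion of $V$
    at $c^k$ equals the completion of $\tilde{V}$ at $c$. We claim that the
    $A_p$-linear map
    \begin{equation}\label{E:coproduct}
        S_p(V) \arr S_{p-j}(V) \otimes S_j(\tilde{V})
    \end{equation}
    given by the coproduct identifies the completion of the source at $D$ with
    the completion of the target at the point $(D',j[c])$ of $\Spec (A_{p-j}
    \otimes \tilde{A}_j)$.

    Indeed, the completion at $D$ of a tensor product in \eqref{E:tensors} is
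    the sum of its completions at the points $(u_1,\ldots,u_r)$ above $D$.
    Symmetrize, and sort the factors according to their points. This writes the
    completion of $S_p(V)$ as the completed tensor product, over the points $u$
    of $D$, of the spaces $\hat{S}_{D(u)}(\hat{V}_u)$, where $D(u)$ is the
    multiplicity of $u$. The target has the same description. The coproduct
    distributes the factors between the two sides in all possible ways, and the
    only term that survives completion sends exactly the factors at $c^k$ to
    the right. This proves the claim.

    For $V = A$, the claim says that $A_p$ and $A_{p-j} \otimes \tilde{A}_j$
    have the same complete local ring $\mcO$ at these points. Since $\varphi$
    is a map of coalgebras, and the cocycles of case (U) restrict to those of
    case (I), we have a commutative square
    \begin{equation*}
        \xymatrix{
            C_p \otimes_{A_p} \mcO \ar[r] \ar[d]_{\varphi_p} &
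            (C_{p-j} \otimes \tilde{C}_j)
                \otimes_{A_{p-j} \otimes \tilde{A}_j} \mcO
                \ar[d]^{\varphi_{p-j} \otimes \tilde{\varphi}_j} \\
            S_p(E) \otimes_{A_p} \mcO \ar[r] &
            \big(S_{p-j}(E) \otimes S_j(\tilde{E})\big)
                \otimes_{A_{p-j} \otimes \tilde{A}_j} \mcO. }
    \end{equation*}
    The bottom map is an isomorphism by the claim for $V=E$. The right map is a
    quasi-isomorphism by hypothesis and the flatness of completion.

    The top row consists of bounded below complexes of projective
    $\mcO$-modules with finitely generated homology groups. By Nakayama's
    lemma, the top map is a quasi-isomorphism if it is one modulo the maximal
    ideal. Let $M'$ be the fibre of $S^{p-j}\mfm$ at $D'$, and let $M$ be the
    fibre of $S^j(L[z])$ at $j[c]$. The claim for $V = \mfm$ identifies the
    fibre of $S^p\mfm$ at $D$ with $M' \otimes M$, and then the reduction of
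    the top map is the map $\kappa$ of Proposition \ref{P:kunneth}.

    It remains to check the hypotheses of that proposition. Let $g \in A$ be
    the monic polynomial with divisor $D'$. The maximal ideal of $D'$ generates
    an ideal of $A^{\otimes(p-j)}$ containing every $g(z_i)$, so $g\mfp$ kills
    $M'$. In the same way $(z-c)^jL[z]$ kills $M$. Thus the top map is a
    quasi-isomorphism, and hence so is the left map.
\end{proof}

\subsection{The local cohomology of the cone}

Let $\RG$ denote local cohomology at the origin of $\Spec A_p$. It is computed
by tensoring with the finite \v{C}ech complex of any homogeneous system of
parameters, and for a module over a finite extension of $A_p$ the parameters
can be taken in the extension \cite[Section 3.5]{BH98}. If the homology of a
complex $X$ is supported at the origin, then $\RG X \arr X$ is a
quasi-isomorphism.

\begin{prop}\label{P:local}
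    The complex $\RG K_p$ is acyclic in positive $z$-degrees.
\end{prop}
\begin{proof}
    Use the parameters $z_1^k,\ldots,z_r^k$ for a tensor product in
    \eqref{E:tensors}. Its \v{C}ech complex is the tensor product of the
    two-term complexes $V_{d_j} \arr V_{d_j}[z^{-k}]$. So its local cohomology
    is $\bigotimes_j \big(V_{d_j}[z^{-k}]/V_{d_j}\big)$, in cohomological
    degree $r$.

    The space $E[z^{-k}]/E$ lies in $z$-degrees at most zero. Hence the same is
    true of the local cohomology of $S_p(E)$.

    The local cohomology of $\mfm^{\otimes p}$ is $(\mfg/\mfm)^{\otimes p}$.
    Each factor sits in cohomological degree one, so permutations act with a
    sign. Hence the local cohomology of $S^p\mfm$ is the $\mfp$-module
    $\Lambda^p(\mfg/\mfm)$, in degree $p$. Up to a shift, the homology of $\RG
    C_p$ is therefore
    \begin{equation*}
        H_*\big(\mfp,\mfg_0;\Lambda^p(\mfg/\mfm)\big).
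    \end{equation*}
    Since $\mfn \subset \mfm$, this vanishes in positive $z$-degree by
    Proposition \ref{P:weights}, together with \eqref{E:iwahori} in case (U).
    The long exact sequence of the cone finishes the proof.
\end{proof}

\section{Calculation of the relative cohomology}\label{S:mainproof}

\subsection{The untwisted current algebra}

The following is Theorem B of \cite{FGT08}.

\begin{prop}\label{P:untwisted}
    In case (U), the complex $K_p$ is acyclic for all $p$.
\end{prop}
\begin{proof}
    We first look at $z$-degrees $0$ and $1$. The cochains of $z$-degree $0$
    form $(S^*L^*)^L = \C[f_{1,0},\ldots,f_{l,0}]$. Those of $z$-degree $1$
    form two copies of $(S^*L^* \otimes L^*)^L$, in cohomological degrees $0$
    and $1$. The elements $f_{i,1}$ and $\omega_{i,1}$ are the two copies of
    $dI_i$. So by (F4), $\varphi$ is an isomorphism of complexes in these
    $z$-degrees.

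    Now we use induction on $p$. The case $p=0$ follows from Proposition
    \ref{P:weights} and \eqref{E:iwahori}. Let $p \geq 1$ and put $H =
    H_*(K_p)$. A divisor which is not of the form $p[c]$ contains a non-zero
    point of multiplicity $j$ with $0 < j < p$. By Proposition \ref{P:support},
    $H$ is therefore supported on the line $\{p[c] : c \in \C\}$.

    On this line, $\pi = z_1 + \cdots + z_p$ vanishes only at the origin. So
    the total complex $K'$ of $K_p \arr K_p[\pi^{-1}]$ has homology supported
    at the origin. Since $\RG(K_p[\pi^{-1}])$ is acyclic, we get
    quasi-isomorphisms $K' \simeq \RG K' \simeq \RG K_p$. By Proposition
    \ref{P:local}, the map $H \arr H[\pi^{-1}]$ is bijective in positive
    $z$-degrees. Thus for every $n \geq 1$, multiplication by $\pi$ maps the
    part of $H$ in $z$-degree $n$ onto the part in $z$-degree $n+1$. As $H$
    vanishes in $z$-degrees at most $1$, it is zero.
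\end{proof}

\subsection{Proof of Theorem \ref{T:nilpotent}}\label{SS:nilpotent}

The cochain complex is the tensor product of the complexes for $[L,L]$ and for
the centre of $L$. For the centre, the differential is zero, and the $f_{i,n}$
and the $\omega_{i,n}$ are bases of the two copies of $\mfn^*$. So we can
assume that $L$ is semisimple. The theorem is then dual to the acyclicity of
all the $K_p$ in case (I).

The case $p=0$ is Proposition \ref{P:weights}, so let $p \geq 1$. By induction
and Proposition \ref{P:untwisted}, Proposition \ref{P:support} applies to every
divisor containing a non-zero point. Hence $H_*(K_p)$ is supported at the
origin, and $K_p \simeq \RG K_p$ is acyclic in positive $z$-degrees by
Proposition \ref{P:local}. In the other $z$-degrees $K_p$ is zero. Indeed, $E$
lies in positive $z$-degrees, and $\Lambda^*(\mfn \cap L_0) \otimes S^p(\mfn
\cap L_0)$ has no vector of $\mfh_0$-weight zero. \qed

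\subsection{Proof of Theorem \ref{T:relative}}\label{SS:relative}

Let $\mcA$ be the free super-commutative algebra on symbols $f_{i,n}$ and
$\omega_{i,n}$ for $(i,n) \in \mcI$, and put $C^* =
C^*(\mfp,\mfg_0;S^*\mfp^*)$. We must show that $B \otimes \mcA \arr C^*$ is a
quasi-isomorphism. By (F4) for $\mfg_0$, both sides are complexes of free
graded $B$-modules. Filter them by powers of the augmentation ideal $B_+$. This
filtration is finite in each symmetric degree, so it is enough to show that the
first map in
\begin{equation*}
    \mcA \arr C^*/B_+C^* \arr C^*(\mfb,\mfh_0;S^*\mfn^*)
\end{equation*}
is a quasi-isomorphism. The second map is restriction, and the composite is a
quasi-isomorphism by Theorem \ref{T:nilpotent}.

Put $\mfb' = \mfb \cap \mfg_0$, $\mfn' = \mfn \cap \mfg_0$, and $V =
\Lambda^*\mfu^* \otimes S^*\mfu^*$. Then $\mfb = \mfb' \ltimes \mfu$ and $\mfn
= \mfn' \oplus \mfu$. Filter the last two complexes by the degree in
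$\Lambda^*\mfu^*$. On the associated graded complexes, restriction becomes
\begin{equation*}
    (V \otimes \C[\mcN])^{\mfg_0} \arr
        C^*(\mfb',\mfh_0;V \otimes S^*(\mfn')^*),
\end{equation*}
which is a quasi-isomorphism by (F5). So the second map is a
quasi-isomorphism, and hence so is the first. \qed

\smallskip
This argument applies equally to a non-standard parahoric $\mfp = \mfg_0
\ltimes \mfu \supset \mfb$ with $\mfg_0$ finite-dimensional. Choose $h \in
\mfh_0$ so that $z\,d/dz + \ad h$ kills $\mfg_0$, and use this derivation to
define $\omega_{i,n}$. After restriction to $\mfb$ the cocycles change only by
coboundaries. So Theorems \ref{T:absolute} and \ref{T:relative} hold for these
parahorics as well.

\section{Koszul argument for the truncated algebras}\label{S:truncated}

We now prove Theorem \ref{T:truncated}. Let either $\mfm = \mfp$, or $\mfp =
\mfb$ and $\mfm = \mfn$. By (F1) it is enough to compute
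$H^*(\mfp/z^N\mfm,\mfg_0)$. Following Feigin, consider the differential graded
Lie algebra $\mfp \oplus s\mfm$ with differential $sx \mapsto z^Nx$. Its
relative cochain algebra is
\begin{equation*}
    \mcK = (\Lambda^*\mfu^* \otimes S^*\mfm^*)^{\mfg_0},
\end{equation*}
with differential $d+\iota$. Here $d$ is the Lie algebra differential, and
$\iota$ is contraction of the exterior factor with $z^Nx$, where $x \in \mfm$
is the argument of the symmetric factor. Place $\mfm^*$ in cohomological degree
$2$, and add $N$ to its $z$-degrees. Then $d+\iota$ has degree one and
preserves $z$-degree. Each $z$-degree of $\mcK$ is finite-dimensional, so both
spectral sequences of this bicomplex converge.

The operator $\iota$ is the Koszul differential of the surjection $\mfu^* \arr
\mfm^*$ dual to multiplication by $z^N$. Its cohomology is the subalgebra
$(\Lambda^*(\mfu/z^N\mfm)^*)^{\mfg_0}$. Hence $H^*(\mcK,d+\iota) \iso
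H^*(\mfp/z^N\mfm,\mfg_0)$ as bigraded algebras.

Let $\mcK' \subset \mcK$ be the free subalgebra generated by the cocycles of
Theorem \ref{T:relative} or Theorem \ref{T:nilpotent}. Its inclusion is a
quasi-isomorphism for $d$. The derivation $\iota$ kills the even generators,
and Euler's identity gives
\begin{equation*}
    (\iota\,\omega_{i,n})(x)
        = [z^n]\, z^N \Big(N(m_i+1) + z\frac{d}{dz}\Big) I_i(x(z))
        = (Nm_i+n)\, f_{i,n-N}(x).
\end{equation*}
So $\mcK'$ is a sub-bicomplex, and $H^*(\mcK,d+\iota) \iso H^*(\mcK',\iota)$.
The differential algebra $(\mcK',\iota)$ is the tensor product of three
factors.
\begin{enumerate}
    \item The pairs $\omega_{i,n}$, $f_{i,n-N}$ with $n>N$ generate a Koszul
        complex with cohomology $\C$.
    \item The $\omega_{i,n}$ with $n<N$ generate an exterior algebra with zero
        differential. In the new gradings, $\omega_{i,n}$ has the degrees of
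        $\xi_{i,n}$.
    \item The last factor is generated by the $\omega_{i,N}$ with $a_i = 0$,
        together with $B$ if $\mfm = \mfp$.
\end{enumerate}
If $\mfm = \mfn$, then $f_{i,0} = 0$. The last factor is then an exterior
algebra with zero differential, and we obtain the second isomorphism of the
theorem.

If $\mfm = \mfp$, then the last factor is the Koszul complex of $B$ on the
elements $I_i|_{\mfg_0}$ with $a_i=0$. The sum $e$ of the positive Chevalley
generators of $L$ is a principal nilpotent in both $L$ and $L_0$. Complete it
to an $\mfsl_2$-triple $\{e,h,f\}$ in $L_0$, and take $\sigma$-fixed points in
the isomorphism $e+L^f \iso \C^l$ of (F4). This shows that the $I_i$ with
$a_i=0$ are coordinates on $e+L_0^f$. By (F4) for $L_0$, there are $l_0$ of
them, and their restrictions freely generate $(S^*L_0^*)^{L_0}$. By Chevalley's
restriction theorem, the polynomial ring $B$ is finite over this subring. So
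these elements form a regular sequence in $B$, and the last factor has
cohomology $\Coinv(L_0,\mfg_0)$. This gives the first isomorphism. \qed

\end{document}
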